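\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\vvert}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[A short proof of anticanonical superadditivity]
{A short proof of the superadditivity of anticanonical Iitaka dimension}
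\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality
$\kappa(X,-K_X)\leq\kappa(X_y,-K_{X_y})+\kappa(Y,-K_Y)$ of Benozzo, Brivio and
Chang, for pairs and in every characteristic, by restricting the fibration
$X\to Y$ to a multisection of a pluri-anticanonical map of $Y$. In positive
characteristic the argument also removes their base point freeness assumption
from the inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Iitaka dimensions of $K_X$ and of $-K_X$ are among the first invariants of a
smooth projective variety $X$, and one would like to know how they behave along
a fibration $f\colon X\to Y$ with general fibre $X_y$. Over the complex numbers,
Iitaka's conjecture $C_{n,m}$ is the inequality
$\kappa(X,K_X)\geq\kappa(X_y,K_{X_y})+\kappa(Y,K_Y)$; see \cite{Hodge} and its
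references for recently announced proofs. Building on work of Ejiri and Gongyo
(\cite{EG}), Chang found that anticanonical divisors satisfy an inequality in
the opposite direction.

\begin{theorem}[{$C^-_{n,m}$, \cite[Theorem 1.1]{Chang}}]\label{t-chang}
If $f\colon X\to Y$ is a fibration of complex projective manifolds and the
stable base locus $\bB(-K_X)$ does not dominate $Y$, then for general $y\in Y$
\begin{equation}\label{e-ineq}
\kappa(X,-K_X)\leq\kappa(X_y,-K_{X_y})+\kappa(Y,-K_Y).
\end{equation}
\end{theorem}

In positive characteristic, Benozzo obtained low-dimensional cases as well as
counterexamples (\cite{Ben}). The main theorem of Benozzo, Brivio and Chang
(\cite[Theorems 1.3 and 7.2]{BBC}) gives \eqref{e-ineq} in all dimensions, under
a Frobenius splitting condition written $Q^0_y(X,0)=k(y)$, which we recall in
Section~\ref{ss-Q}. Our purpose is to give a short proof of that theorem. For
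smooth varieties we obtain the following.

\begin{theorem}[$C^-_{n,m}$, char $p>0$, see Theorem~\ref{t-main}]\label{t-intro-p}
Over an algebraically closed field $k$ of characteristic $p>0$, consider a
fibration $f\colon X\to Y$ of smooth projective varieties whose general fibre
$X_y$ is normal. If $Q^0_y(X,0)=k(y)$, then \eqref{e-ineq} holds. It is an
equality when, in addition, $\kappa(Y,-K_Y)=0$ and $\bB(-K_X)$ does not
dominate $Y$.
\end{theorem}

In \cite{BBC} the inequality is proved under the further assumption that
$\Bs(-mK_X)$ does not dominate $Y$ for some $m$ prime to $p$. We do not need
this assumption. Our method also gives the characteristic zero theorem
\cite[Theorems 1.4 and 3.1]{BBC}, which contains Theorem~\ref{t-chang}.

\begin{theorem}[$C^-_{n,m}$, char $0$, see Theorem~\ref{t-char0}]\label{t-intro-0}
Consider a fibration $f\colon X\to Y$ of complex projective manifolds. If the
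multiplier ideal $\cI(X_y,0;\vvert{-K_X}_y)$ is trivial for general $y$, then
\eqref{e-ineq} holds. It is an equality when, in addition, $\kappa(Y,-K_Y)=0$
and $\bB(-K_X)$ does not dominate $Y$.
\end{theorem}

Both results are proved below for normal varieties, with a boundary on $X$ and a
twist from $Y$, as in \cite{BBC}. Beyond basic dimension theory, the proof of
Theorem~\ref{t-intro-p} uses only the description of $p^{-e}$-linear maps by
anticanonical sections. The proof of Theorem~\ref{t-intro-0} uses Ambro's
canonical bundle formula, as do those of \cite{Chang} and \cite{BBC}.

\subsection{Proof idea}

Let $Y\dashrightarrow Z$ be a pluri-anticanonical map with
$\dim Z=\kappa(Y,-K_Y)$. The proofs in \cite{Chang} and \cite{BBC} restrict $f$
to a \emph{fibre} of this map, and apply an injectivity theorem to the restricted
fibration. One must then make the map regular and carry the hypotheses over to
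the new fibration, which brings in boundaries with negative coefficients. In
characteristic $p$ the fibres over $Z$ need not be normal, and \cite{BBC} deals
with this by flattening, Frobenius base change and foliation theory.

We restrict to a \emph{multisection} $W$ of $Y\dashrightarrow Z$ instead. The
variety $W$ serves only for counting dimensions, so its singularities and its
canonical divisor play no role. There are two steps.

\begin{itemize}
\item[\textbf{(1)}] \textbf{Descent of vanishing.}
There is a dense open set $U\subseteq Y$ with the following property. For each
$\Gamma\in|-K_X|_{\bQ}$, some $N\in|-K_Y|_{\bQ}$ passes through all the points
$y\in U$ whose fibre lies in $\Gamma$.

\item[\textbf{(2)}] \textbf{Restriction to a multisection.}
No member of $|-K_Y|_{\bQ}$ contains $W$. By Step~(1), no member of
$|-K_X|_{\bQ}$ contains $f^{-1}(W)$. Hence $f^{-1}(W)$ dominates every
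pluri-anticanonical image of $X$, and such an image has dimension at most
$\kappa(X_y,-K_{X_y})+\dim W$.
\end{itemize}

The hypotheses on singularities enter only in Step~(1). A standard ruled surface
(compare \cite[Example 4.3]{EG}) shows that it is not enough to have one
anticanonical divisor which is log canonical, or $F$-split, on the fibres.

\begin{example}
Let $A$ be an ample divisor on an elliptic curve $Y$, and let
$X=\bP(\cO_Y\oplus\cO_Y(-A))$. The sum of the two disjoint sections is
anticanonical, and it cuts out the $F$-split pair $(\bP^1,0+\infty)$ on each
fibre. Since $-K_X$ is big, every fibre lies in a member of $|-K_X|_{\bQ}$,
whereas $|-K_Y|_{\bQ}=\{0\}$. Thus Step~(1) fails, and so does \eqref{e-ineq}.
\end{example}

The ingredients of Step~(1) are known. In characteristic zero it is the argument
of \cite[Section 4]{EG}, in which one perturbs the boundary and blows up a point
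of the base, combined with Ambro's theorem as in \cite{Chang,BBC}. In
characteristic $p$ we push a $p^{-e}$-linear map forward to $Y$. This goes back
to Mehta and Ramanathan (\cite{MR}), and it underlies the canonical bundle
formula of Das and Schwede and of Ejiri (\cite{DS,Eji}) used in \cite{BBC}. What
we have not found in the literature is Step~(2), which deduces the whole theorem
from Step~(1) for the original fibration.

\section{Preliminaries}

\subsection{Conventions and notation}\label{ss-notation}

The ground field $k$ is algebraically closed, and points are closed unless we
say otherwise.

\begin{itemize}
\item Throughout, $f\colon X\to Y$ is a \emph{fibration} of normal projective
varieties, meaning that $f_*\cO_X=\cO_Y$, and its general fibre is normal. The
last condition is automatic in characteristic zero.
\item For a $\bQ$-divisor $L$, the set of effective $\bQ$-divisors
$\bQ$-linearly equivalent to $L$ is $|L|_{\bQ}$. If it is non-empty, the Iitaka
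dimension of $L$ is the largest dimension of the image of a rational map
$\phi_{|mL|}$. Multiples $mL$ are always taken to be integral, with $m\geq1$.
\item A subscript $y$ denotes restriction to the fibre $X_y$.
\item We fix a smooth dense open set $U\subseteq Y$ over which $f$ is flat with
normal fibres. For $y\in U$ the fibre $X_y$ is then a normal variety, and both
$f$ and $X$ are smooth at every smooth point of $X_y$. When divisors $B$ on $X$
and $D$ on $Y$ are given, we also require that $U$ misses $\supp D$ and that
$\supp B$ contains no fibre over $U$.
\end{itemize}

\subsection{Iitaka dimension and multisections}

Here we carry out Step~(2). The characteristic is arbitrary, $L$ is any
$\bQ$-Cartier $\bQ$-divisor on $X$, and $M$ is any $\bQ$-divisor on $Y$.

\begin{definition}\label{d-descent}
We say that \emph{vanishing descends from $L$ to $M$} if
$|L|_{\bQ}\neq\emptyset$ and, for each $\Gamma\in|L|_{\bQ}$, there is
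$N\in|M|_{\bQ}$ such that for all $y\in U$
\[
X_y\subseteq\supp\Gamma\quad\Longrightarrow\quad y\in\supp N.
\]
\end{definition}

\begin{proposition}\label{p-slice}
If vanishing descends from $L$ to $M$, then for general $y\in Y$
\[
\kappa(X,L)\leq\kappa(X_y,L_y)+\kappa(Y,M).
\]
Equality holds if moreover $\kappa(Y,M)=0$ and $\bB(L)$ does not dominate $Y$.
\end{proposition}

\begin{proof}
Both $|L|_{\bQ}$ and $|M|_{\bQ}$ are non-empty. Choose $m$ so that $mL$ is
Cartier and the dominant rational maps
\[
\phi\coloneqq\phi_{|mL|}\colon X\dashrightarrow S,\qquad
\gamma\coloneqq\phi_{|mM|}\colon Y\dashrightarrow Z
\]
satisfy $\dim S=\kappa(X,L)$ and $\dim Z=\kappa(Y,M)$. Put
$X^0\coloneqq X\setminus\Bs(mL)$, and let $\Sigma\subseteq Y\times S$ be the
image of $X^0$ under $(f,\phi)$. This is an irreducible constructible set
dominating $Y$. Hence there is a dense open set $V\subseteq U$ over which its
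fibres $\Sigma_y=\phi(X_y\cap X^0)$ are non-empty and have a common dimension
$r$. As $\phi|_{X_y}$ is given by a subsystem of $|mL_y|$,
\begin{equation}\label{e-r}
r\leq\kappa(X_y,L_y)\qquad\text{for all }y\in V.
\end{equation}

Shrink $V$ so that some $\sigma\in H^0(Y,mM)$ has no zero on it. Then $\gamma$
is a morphism on $V$. Let $w$ be a closed point of the generic fibre of
$\gamma\colon V\to Z$, and let $W$ be the closure of $w$ in $V$. We have
$\dim W=\dim Z$ and $k(Z)\subseteq\cO_{Y,w}$.

We claim that no $N\in|M|_{\bQ}$ contains $W$ in its support. Write
$N=\divi(\rho)/lm$ with $0\neq\rho\in H^0(Y,lmM)$, and put
$h\coloneqq\rho/\sigma^l\in\cO_{Y,w}$. The function field of the image of
$\phi_{|lmM|}$ contains $k(Z)$ and $h$, and has transcendence degree at most
$\kappa(Y,M)=\dim Z$. So $h$ is algebraic over $k(Z)$, and $k(Z)[h]$ is a
subfield of $\cO_{Y,w}$. Thus $h$ is a unit at $w$, which proves the claim.

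Since vanishing descends, no member of $|L|_{\bQ}$ contains $f^{-1}(W)$ in its
support. It follows that $\phi(f^{-1}(W)\cap X^0)$ is dense in $S$. Otherwise
some homogeneous form of degree $l\geq1$ would vanish on this set but not on
$S$. Its pull-back would be a non-zero section of $lmL$ vanishing on
$f^{-1}(W)\cap X^0$ and on $\Bs(mL)$, hence on all of $f^{-1}(W)$.

Now $\phi(f^{-1}(W)\cap X^0)$ is the projection to $S$ of
$\Sigma\cap(W\times S)$, whose fibres over $W$ have dimension $r$. Therefore
\[
\kappa(X,L)=\dim S\leq r+\dim W=r+\kappa(Y,M),
\]
and \eqref{e-r} gives the inequality.

Finally, suppose that $\bB(L)$ does not dominate $Y$, and take $m$ divisible
enough that $\Bs(mL)=\bB(L)$. For general $y$ the map $\phi|_{X_y}$ is a
morphism, and $mL_y$ is the pull-back of a hyperplane. By Stein factorisation
and the projection formula, $\kappa(X_y,L_y)=\dim\phi(X_y)\leq\kappa(X,L)$. When
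$\kappa(Y,M)=0$ this is the reverse inequality.
\end{proof}

\begin{remark}
If $\kappa(Y,M)=0$, then $W$ is an arbitrary point $y\in V$, and the proof shows
that the maps $H^0(X,mL)\to H^0(X_y,mL_y)$ are injective. This is the conclusion
of the injectivity theorems in \cite{EG,Chang,BBC}.
\end{remark}

\section{Characteristic zero}

Assume in this section that $k$ has characteristic zero. The following is
\cite[Theorem 3.1]{BBC}, except that $Y$ need not be $\bQ$-Gorenstein.

\begin{theorem}\label{t-char0}
Let $f\colon X\to Y$ be a fibration of normal projective varieties. Suppose that
\begin{itemize}
\item $B$ is an effective $\bQ$-divisor on $X$ with $K_X+B$ $\bQ$-Cartier,
\item $D$ is a $\bQ$-Cartier $\bQ$-divisor on $Y$.
\end{itemize}
Put $L\coloneqq-K_X-B-f^*D$. If $\cI(X_y,B_y;\vvert{L}_y)$ is trivial for
general $y\in Y$, then for general $y$
\[
\kappa(X,L)\leq\kappa(X_y,L_y)+\kappa(Y,-K_Y-D).
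\]
Equality holds if moreover $\kappa(Y,-K_Y-D)=0$ and $\bB(L)$ does not
dominate $Y$.
\end{theorem}

\subsection{Preliminaries}

The ideal in the statement is the asymptotic multiplier ideal of the restrictions
to $X_y$ of the systems $|mL|$. It is trivial precisely when
$(X_y,B_y+\Lambda_y)$ is klt for $\Lambda$ equal to $1/m$ times a general member
of $|mL|$, with $m$ sufficiently divisible
(\cite[Proposition 9.2.26, Sections 9.3.G and 11.1]{Laz}).

Let $(X,\Delta)$ be a pair which is klt over the generic point of $Y$. Given a
projective birational morphism $\mu\colon Y'\to Y$ with $Y'$ normal, let
$f'\colon X'\to Y'$ be the normalised main component of the base change, and let
$K_{X'}+\Delta'$ be the pull-back of $K_X+\Delta$. For a prime divisor $E$ on
$Y'$, let $t_E$ be the largest $t$ such that $(X',\Delta'+tf'^*E)$ is sub-log
canonical over the generic point of $E$. The \emph{discriminant} on $Y'$ is
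$\Delta_{Y'}\coloneqq\sum_E(1-t_E)E$.

\begin{theorem}[{\cite[Theorem 3.3]{Amb}}]\label{t-ambro}
In this situation, assume that $\Delta\geq0$ and that
$K_X+\Delta\sim_{\bQ}f^*H$ for a $\bQ$-Cartier $\bQ$-divisor $H$. Then there is
a $\bQ$-divisor $N$ on $Y$ such that $K_Y+N\sim_{\bQ}H$ and, for every $\mu$,
\begin{equation}\label{e-cbf}
\mu^*(K_Y+N)-K_{Y'}\geq\Delta_{Y'}.
\end{equation}
\end{theorem}

To match this with Ambro's wording, note that $f\colon(X,\Delta)\to Y$ is an
lc-trivial fibration in his sense: his rank condition holds because the
rounded-up discrepancy divisor is effective and exceptional over the generic
point of $Y$. The divisors $\mu^*H-K_{Y'}-\Delta_{Y'}$ form the moduli b-divisor,
and Ambro proves that it is b-nef and good. In particular it is the Cartier
closure of a $\bQ$-effective $\bQ$-divisor on some model. Adding a rational
multiple of a principal divisor to $H$ therefore makes all these divisors
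effective at once, and we take $N=H-K_Y$.

\subsection{Proof of \texorpdfstring{$C^-_{n,m}$}{the inequality}}

\begin{proof}[Proof of Theorem~\ref{t-char0}]
By Proposition~\ref{p-slice}, it suffices to show that vanishing descends from
$L$ to $-K_Y-D$. We may assume that $d\coloneqq\dim Y$ is positive.

Choose $y_0\in U$ and $\Lambda\in|L|_{\bQ}$ with
$(X_{y_0},B_{y_0}+\Lambda_{y_0})$ klt. Local parameters at $y_0$ cut out a chain
of normal varieties from $X$ down to $X_{y_0}$, each a Cartier divisor in the
previous one. By inversion of adjunction (\cite[Theorem 5.50]{KM}),
$(X,B+\Lambda)$ is klt near $X_{y_0}$, hence over the generic point of $Y$.

Let $\Gamma\in|L|_{\bQ}$. For small rational $\epsilon>0$, the boundary
\[
\Delta\coloneqq B+(1-\epsilon)\Lambda+\epsilon\Gamma
\]
is again klt over the generic point of $Y$, and
$K_X+\Delta\sim_{\bQ}f^*(-D)$. Let $N\sim_{\bQ}-K_Y-D$ be given by
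Theorem~\ref{t-ambro}. As $\Delta\geq0$, we have $t_E\leq1$ for every prime
divisor $E$ on $Y$. So \eqref{e-cbf} with $\mu=\mathrm{id}$ gives $N\geq0$.

Now take $y\in U$, let $\mu$ be the blow-up of $y$, and put
$E\coloneqq\mu^{-1}(y)$. Since $f$ is smooth at a general point of $X_y$, near
such a point $X'\to X$ is the blow-up of a smooth centre of codimension $d$ in a
smooth variety, and $f'^*E$ is the reduced divisor $G$ lying over that centre.
Hence $t_E\leq1-\coeff_G\Delta'$. Taking coefficients along $E$ in \eqref{e-cbf},
\[
\mult_yN-(d-1)\ \geq\ 1-t_E\ \geq\ \coeff_G\Delta'\ =\ \mult_{X_y}\Delta-(d-1).
\]
Thus $\mult_yN\geq\epsilon\mult_{X_y}\Gamma$, which is positive whenever
$X_y\subseteq\supp\Gamma$.
\end{proof}

\section{\texorpdfstring{$F$}{F}-singularities}

From now on $k$ has characteristic $p>0$, and $q=p^e$ with $e\geq1$.

\subsection{Traces of Frobenius}

Let $V$ be a normal variety, and write $\omega_V^{[1-q]}=\cO_V((1-q)K_V)$. An
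additive map $\psi\colon\cO_V\to\cO_V$ is \emph{$q^{-1}$-linear} if
$\psi(a^qb)=a\psi(b)$ for all local functions $a,b$. Duality for the Frobenius
morphism gives a canonical isomorphism $u\mapsto\psi_u$ from $\omega_V^{[1-q]}$
to the sheaf of $q^{-1}$-linear maps (\cite[Section 1.3]{BK},
\cite[Sections 3 and 4]{BS}). If $z=(z_1,\dots,z_n)$ are local parameters at a
smooth point $v$ and $u=g\,(dz_1\wedge\dots\wedge dz_n)^{1-q}$, then on Taylor
series $\psi_u(b)=\tau_q(gb)$, where
\[
\tau_q\Big(\sum_Ic_Iz^I\Big)=\sum_Jc^{1/q}_{qJ+(q-1,\dots,q-1)}\,z^J.
\]
Let $[z^{q-1}]$ denote the coefficient of $(z_1\cdots z_n)^{q-1}$. We use three
immediate consequences of this formula:
\begin{align}
\psi_{au}(b)&=\psi_u(ab),\label{e-linear}\\
\psi_u(b)(v)^q&=[z^{q-1}](gb),\label{e-value}\\
\underbrace{\psi_u\circ\dots\circ\psi_u}_{j}
&=\psi_{u^{1+q+\dots+q^{j-1}}}.\label{e-iterate}
\end{align}
In the last line $u^{1+q+\dots+q^{j-1}}$ is a section of $\omega_V^{[1-q^j]}$.

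We return to the fibration $f$. Let $y\in U$, and let $u$ be a section of
$\omega_X^{[1-q]}$ on a neighbourhood of $X_y$. After choosing a generator of
$\omega_Y$ at $y$, we can restrict $u$ to the smooth locus of $X_y$. By normality
this defines a section $u_y$ of $\omega_{X_y}^{[1-q]}$. Put
\[
T^e_y(u)\coloneqq\psi_{u_y}(1)\in H^0(X_y,\cO_{X_y})=k.
\]
This is non-zero exactly when a scalar multiple of $\psi_{u_y}$ is a Frobenius
splitting of $X_y$.

The next lemma says that the $q$-th powers of these constants are the values of
a pluri-anticanonical section on $Y$. It is a form of the construction in
\cite[Section 5]{DS} and \cite[Section 3]{Eji}; for smooth morphisms the map
$\theta$ also appears in \cite[Section 2]{Xin}. We give a direct proof.

\begin{lemma}\label{l-theta}
There is an $\cO_Y$-linear map
$\theta\colon f_*\omega_X^{[1-q]}\to\omega_Y^{[1-q]}$ such that, for every
$y\in U$ and every section $u$ defined near $X_y$,
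\[
\theta(u)(y)=0\quad\Longleftrightarrow\quad T^e_y(u)=0.
\]
\end{lemma}

\begin{proof}
Let $u$ be a section of $f_*\omega_X^{[1-q]}$ over an open subset of $Y$. On that
subset, $f_*\psi_u$ is a $q^{-1}$-linear map of $f_*\cO_X=\cO_Y$. Define
$\theta(u)$ by $\psi_{\theta(u)}=f_*\psi_u$. The map $\theta$ is $\cO_Y$-linear
by \eqref{e-linear}.

Let $t=(t_1,\dots,t_d)$ be local parameters at $y\in U$, and let $x$ be a smooth
point of $X_y$. As $f$ is smooth at $x$, we can complete $t$ to local parameters
$(t,z)$ of $X$ at $x$. Write $u=g\,(dt\wedge dz)^{1-q}$ and
$\theta(u)=h\,(dt)^{1-q}$, so that $u_y=g(0,z)\,(dz)^{1-q}$. Put
$b\coloneqq(t_1\cdots t_d)^{q-1}$. Applying \eqref{e-value} on $Y$, on $X$ and on
$X_y$ in turn, we find
\begin{align*}
h(y)=[t^{q-1}](hb)&=\psi_{\theta(u)}(b)(y)^q=\psi_u(b)(x)^q\\
&=[t^{q-1}z^{q-1}](gb)=[z^{q-1}]\,g(0,z)=T^e_y(u)^q.\qedhere
\end{align*}
\end{proof}

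\subsection{General fibres and the condition on
\texorpdfstring{$Q^0_y$}{Q0}}\label{ss-Q}

Let $B\geq0$ be a $\bZ_{(p)}$-divisor on $X$ and let $D$ be a $\bZ_{(p)}$-Cartier
$\bZ_{(p)}$-divisor on $Y$. This means that suitable multiples prime to $p$ are
integral and Cartier, respectively. Put $L\coloneqq-K_X-B-f^*D$. When $(q-1)L$ is
integral, $\cO_X((q-1)L)$ is a subsheaf of $\omega_X^{[1-q]}$ over $U$, so
$T^e_y$ is defined on its sections.

Assuming that $L$ is $\bZ_{(p)}$-effective, Benozzo, Brivio and Chang set
(\cite[Remark 4.10 and Definition 4.11]{BBC})
\[
Q^0_y(X,B+f^*D)=\bigcap_{m,\,s}\ \bigcap_{e_0}\ \sum_{e\geq e_0}
T^e_y\big(s\cdot H^0(X,(p^e-1-m)L)\big)\ \subseteq\ k(y).
\]
Here $s$ runs over the non-zero sections of the multiples $mL$, and $e$ over the
exponents with $(p^e-1)L$ integral. Their hypothesis is that this space equals
$k(y)$ for general $y$. We use only the following direct
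consequence.\footnote{A section $s$ which vanishes on $X_y$ contributes zero, so
$y$ is naturally understood to be general with respect to $s$, as in
\cite[Corollary 4.17]{BBC}. In (F) the point $y_0$ may depend on $s$, so (F)
follows whichever of the two is chosen first.}

\begin{itemize}
\item[(F)] The set $|L|_{\bQ}$ is non-empty, and for every $m$ and every
$0\neq s\in H^0(X,mL)$ there are $e\geq1$, $s'\in H^0(X,(p^e-1-m)L)$ and
$y_0\in U$ such that $T^e_{y_0}(ss')\neq0$.
\end{itemize}

\section{Proof of the main theorem}

\begin{theorem}\label{t-main}
Let $f\colon X\to Y$ be a fibration of normal projective varieties, with normal
general fibre, over an algebraically closed field of characteristic $p>0$.
Suppose that
\begin{itemize}
\item $B$ is an effective $\bZ_{(p)}$-divisor on $X$,
\item $D$ is a $\bZ_{(p)}$-Cartier $\bZ_{(p)}$-divisor on $Y$,
\item $L\coloneqq-K_X-B-f^*D$ is $\bQ$-Cartier.
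\end{itemize}
If $Q^0_y(X,B+f^*D)=k(y)$ for general $y\in Y$, or just if \textup{(F)} holds,
then for general $y$
\[
\kappa(X,L)\leq\kappa(X_y,L_y)+\kappa(Y,-K_Y-D).
\]
Equality holds if moreover $\kappa(Y,-K_Y-D)=0$ and $\bB(L)$ does not
dominate $Y$.
\end{theorem}

\begin{proof}
Put $M\coloneqq-K_Y-D$. By Proposition~\ref{p-slice}, it suffices to show that
vanishing descends from $L$ to $M$.

Let $\Gamma\in|L|_{\bQ}$, and write $\Gamma=\divi(s)/m$ with $s\in H^0(X,mL)$.
By (F) there are $q=p^e$, a multiple $u\in H^0(X,(q-1)L)$ of $s$, and $y_0\in U$
with $T^e_{y_0}(u)\neq0$. These properties persist if we replace $(u,q)$ by
$(u^{1+q+\dots+q^{j-1}},q^j)$. Indeed, $\psi_{u_{y_0}}$ sends non-zero constants
to non-zero constants, and by \eqref{e-iterate} it is replaced by its $j$-th
iterate. Since the Cartier index of $D$ is prime to $p$, we may thus assume that
$(q-1)D$ is Cartier.

As $B\geq0$, we have
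$\cO_X((q-1)L)\subseteq\omega_X^{[1-q]}\otimes f^*\cO_Y((1-q)D)$. Twisting the
map of Lemma~\ref{l-theta} by the line bundle $\cO_Y((1-q)D)$ and using the
projection formula, we obtain a section
\[
\theta(u)\in H^0(Y,(q-1)M).
\]
By the lemma it does not vanish at $y_0$, so
$N\coloneqq\divi(\theta(u))/(q-1)$ is a member of $|M|_{\bQ}$. If $y\in U$ and
$X_y\subseteq\supp\Gamma$, then $u_y=0$, because $u$ is a multiple of $s$. Hence
$T^e_y(u)=0$, and the lemma gives $y\in\supp N$.
\end{proof}

\begin{remark}
Theorem~\ref{t-main} contains \cite[Theorem 7.2]{BBC}, including its equality
statement. There one also assumes that $Y$ is $\bZ_{(p)}$-Gorenstein and that,
for some $m$ prime to $p$, the divisor $mL$ is Cartier and $|mL|$ has no base
point on $X_y$. The second assumption implies that $L$ is $\bQ$-Cartier and that
$\bB(L)$ does not dominate $Y$.
\end{remark}

\begin{thebibliography}{BBC23}

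\bibitem[Amb05]{Amb} F.~Ambro, \emph{The moduli b-divisor of an lc-trivial
fibration}, Compos. Math. \textbf{141} (2005), 385--403.

\bibitem[Ben22]{Ben} M.~Benozzo, \emph{On the Iitaka conjecture for
anticanonical divisors in positive characteristic}, arXiv:2204.02045.

\bibitem[BBC23]{BBC} M.~Benozzo, I.~Brivio and C.-K.~Chang, \emph{On the
superadditivity of anticanonical Iitaka dimension}, arXiv:2309.16580.

\bibitem[BS13]{BS} M.~Blickle and K.~Schwede, \emph{$p^{-1}$-linear maps in
algebra and geometry}, in Commutative Algebra, Springer, 2013; arXiv:1205.4577.

\bibitem[BK05]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in
geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[Cha23]{Chang} C.-K.~Chang, \emph{Positivity of anticanonical divisors
in algebraic fibre spaces}, Math. Ann. \textbf{385} (2023); revised version,
arXiv:2011.11561.

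\bibitem[DS17]{DS} O.~Das and K.~Schwede, \emph{The $F$-different and a
canonical bundle formula}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17}
(2017); arXiv:1508.07295.

\bibitem[Eji17]{Eji} S.~Ejiri, \emph{Weak positivity theorem and Frobenius
stable canonical rings of geometric generic fibers}, J. Algebraic Geom.
\textbf{26} (2017), 691--734.

\bibitem[EG19]{EG} S.~Ejiri and Y.~Gongyo, \emph{Nef anti-canonical divisors and
rationally connected fibrations}, Compos. Math. \textbf{155} (2019);
arXiv:1802.03732.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge University Press,
1998.

\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II},
Springer, 2004.

\bibitem[MR85]{MR} V.~B.~Mehta and A.~Ramanathan, \emph{Frobenius splitting and
cohomology vanishing for Schubert varieties}, Ann. of Math. (2) \textbf{122}
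(1985), 27--40.

\bibitem[Pos26]{Hodge} \emph{Positivity of Hodge line bundles and an analytic
proof of Iitaka subadditivity}, preprint, arXiv:2612.28601.

\bibitem[Xin14]{Xin} He Xin, \emph{Frobenius splitting of projective toric
bundles}, arXiv:1404.2144.

\end{thebibliography}

\end{document}
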